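# Box world: Powerful measurements from two-box gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Box world is the operational theory in which every non-signalling correlation is a state. Short and Barrett showed that it pays for these states with a poor supply of measurements: on one or two boxes, every measurement is a mixture of classical wirings. They asked whether a box computer is then any better than a classical one. We show that, relative to an oracle, it is. From one finite set of gates, each with at most two input boxes, we build polynomial-size measurements that no wiring can imitate with polynomially many copies of the state. With larger gates, box computers also beat quantum computers on oracle problems by any prescribed polynomial.

## I. Introduction

A good way to find out where the power of a physical theory comes from is to change the theory and see what survives. Box world [1] is a standard test case. It contains all non-signalling correlations, including those of Popescu and Rohrlich [2], and this wealth of states restricts what can be done to them.

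Short and Barrett [3] made the restriction precise. Every measurement on one or two boxes is a mixture of *wirings*, in which the boxes are simply measured one after another. On three boxes there is an exception, but every measurement can be simulated by wirings with post-selection. They closed by asking whether a box computer might outdo a quantum computer, or might instead be merely classical.

Later work points in both directions. Reversible dynamics in box world is trivial, so reversible box computers are classical [4]. Lee and Barrett formalised general circuits over a finite gate set and bounded their power by the class AWPP [5]. Box states used as advice can decide any language, although they need not be efficiently preparable [6]. Eftaxias, Weilenmann and Colbeck found small measurements that outperform wirings [7], and related them to classical processes without causal order [8]. The closest asymptotic result we know is due to Abbott, Mhalla and Pocreau. By iterating one three-party process, they replace $4^l$ deterministic queries with $3^l$, a polynomial advantage [9]. Larger advantages are expected in models that allow a whole non-causal process as one step [10, 11], but those processes are not assembled from allowed gates of bounded size.

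Here we obtain a superpolynomial advantage over randomised classical computation with one finite gate set. No gate has more than two input boxes. Each gate, followed by any measurement of its outputs, is therefore a mixture of wirings by the theorem of Short and Barrett. The power comes from composition.

The idea is that a gate can release some outcomes as classical bits while leaving a choice of settings open. Feeding those bits into that choice solves a self-referential equation. Done directly, this needs ever larger boxes. The main work is to replace them by boxes of fixed size, at the price of noise that can be corrected.

## II. A framework for box circuits

We use the circuit model of [1, 5]. Bits and bit strings are added modulo 2. The symbol $[E]$ is 1 if $E$ holds and 0 otherwise.

### A. States

A *box* has finitely many settings (fiducial measurements) and outcomes. A *state* of several boxes is any array of conditional probabilities $P(\mathbf a|\mathbf x)$ that is non-signalling: the sum over the outcome of any one box does not depend on its setting. A *gbit* is a box with binary settings and outcomes. A classical bit is a box with one setting and two outcomes.

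### B. Gates and measurements

A *gate* replaces some boxes by others, possibly of different number and type, according to

$$P'(\mathbf a',\ldots|\mathbf x',\ldots)=\sum_{\mathbf a,\mathbf x}T(\mathbf a'|\mathbf x';\mathbf a|\mathbf x)\,P(\mathbf a,\ldots|\mathbf x,\ldots).\tag{1}$$

The dots stand for bystander boxes. The gate is allowed if $P'$ is a state whenever $P$ is. The no-signalling conditions of the bystanders are preserved by linearity, so only those of the output boxes need checking.

All our arrays $T$ are non-negative. We often specify one by a recipe: given the output settings, choose the input settings, then form the output outcomes. A recipe only defines the entries of $T$. The gate does not wait for its outputs to be measured.

A *circuit* is an acyclic network of gates. A *history* assigns a setting and an outcome to every wire. By (1), each final probability is a sum over histories of products of non-negative entries. We call a history *possible* if its product is non-zero.

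A *wiring* is a gate with one output box. For each setting, it measures the inputs in turn, adaptively, and reports a function of the setting and the outcomes. Wirings are always allowed. Those with a single setting are the *basic measurements* of [3].

### C. Oracles

A Boolean function $g$ of $n$ bits is supplied to a box computer through copies of the $n$-gbit state [6, 12]

$$P_g(\mathbf a|\mathbf x)=2^{1-n}\,[a_1+\cdots+a_n=g(\mathbf x)].\tag{2}$$

As with quantum queries, the justification is that an efficient classical circuit for $g$ gives an efficient implementation (Section III).

To a basic measurement, a copy of $P_g$ is worth just one classical query. One simulates the copy by returning random bits until its last gbit is measured, and then evaluating $g$ once.

## III. The gate set

A *word* is a string of five bits. Bits are treated as words by padding with zeros, and words as bits by taking the first bit. Besides wirings, we need four kinds of gate.

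**Splitting.** Let a box have outcomes in $\{0,1\}^w$. For any function $\phi$, replace it by two boxes using the array

$$2^{-w}\,[x=\phi(x_1,x_2)]\,[a_1+a_2=a].$$

Summing over either new outcome leaves the other uniform and independent of the bystanders, so the gate is allowed. We call the splitting *additive* if $\phi$ is addition.

Applied to $P_g$, splitting substitutes $\phi(x_1,x_2)$ for a variable. A wiring that gives two gbits the same setting and adds their outcomes identifies two variables. Starting from a gbit with $a=x$, we can thus work backwards through a classical circuit for $g$ and prepare $P_g$ with linear overhead.

**Difference.** Take two boxes with binary settings $x_1,x_2$ and outcomes $(\alpha_1,w_1)$, $(\alpha_2,w_2)$, where the $\alpha$'s are bits. The gate outputs the classical bit $\alpha_1+\alpha_2$, and a box with binary setting $x$ and outcome $(\alpha_2,w_1,w_2)$. The input settings have weight

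$$\tfrac12[x_1+x_2=x+\alpha_2]=\tfrac14+\tfrac14(-1)^{x_1+x_2+x+\alpha_2}.\tag{3}$$

To check that it is allowed, sum over the outcome of the output box and Fourier transform the classical bit. The second term of (3) then acquires a factor $1$ or $(-1)^{\alpha_1+\alpha_2}$. In the first case it does not involve the outcome of box 1, so no-signalling makes the sum over $x_1$ vanish. In the second case the same holds for box 2. Only the first term survives, and it is normalised and independent of $x$.

Now apply the gate again, to a third box and the output box in that order. The two copies of $\alpha_2$ cancel from the constraint. The result is the *parity gate*, with weight and classical outputs

$$\tfrac14[x_1+x_2+x_3=x],\qquad(\alpha_1+\alpha_2,\ \alpha_2+\alpha_3).\tag{4}$$

Its output box has setting $x$ and reports $w_1,w_2,w_3$. It is a relative of the three-party process of Baumeler, Feix and Wolf [13].

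**Spreading.** Take a box whose setting is a word and whose outcome is four words $d_1,\dots,d_4$. The gate outputs six boxes, one for each pair $\{\lambda,\mu\}\subset\{1,2,3,4\}$. That box reports a share of $d_\lambda$ and a share of $d_\mu$.

Call $\lambda$ *unanimous* if its three boxes have the same setting. Any two indices share a box, so all unanimous indices agree on the setting. Measure the input with that setting, or with setting zero if there is none. For unanimous $\lambda$, the three shares are uniform subject to summing to $d_\lambda$. All other shares are uniform and independent.

After summing over the outcome of box $\{1,2\}$, the remaining shares of $d_1$ and $d_2$ are pure noise. Whether 3 or 4 is unanimous, and with which setting, does not depend on that box. If neither is, the input's outcome is summed out. Hence the gate is allowed. The pattern of pairwise overlaps is borrowed from intersecting codes for oblivious transfer [14] and from the code of Hayden and May [15].

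**Packing.** Take a box with binary setting $x$ and outcome $(w,d)$, where $d$ is two words. The gate outputs a *head* and a *locker*.

The head has a binary setting $x'$. The input is measured with $x=x'$ with probability $16/17$, and with the other setting otherwise. The head reports $w$ and a one-word *pointer* $(x',c)$, where $c$ is four uniformly random bits.

The locker has a word $(x'',c'')$ as its setting. It reports $d$ if it *opens*, and zero otherwise:

- If $x''=x'$, it opens exactly when $c''=c$.
- If $x''\ne x'$, it opens with certainty when $x=x''$, and with probability $1/256$ when $x\neq x''$.

In both cases

$$\Pr(\text{open},\,x=x'')=\tfrac1{17},\qquad \Pr(\text{open},\,x\ne x'')=\tfrac1{272}.$$

When the locker stays shut and the head is ignored, the input's whole outcome is summed out. So the head cannot signal. The locker's setting affects only its own outcome, and the gate is allowed.

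If the pointer is used as the locker's setting, the locker always opens. We then recover the original box exactly, except that its setting is flipped with probability $1/17$. Write $\theta=15/17$ for the bias of this flip.

**Definition 1.** The finite set $\mathcal G$ consists of the wirings with at most two inputs and the splitting, difference, spreading and packing gates, on boxes whose settings and outcomes have at most 32 bits.

## IV. Measurements from small gates

A *property* is a partial function $H$ that assigns 0 or 1 to some Boolean functions $g$. A procedure *decides* $H$ if it finds $H(g)$ with error at most $1/3$ for every $g$ in the domain.

**Theorem 1.** *For infinitely many $N$ there is a property $H$ such that:*

*(a) A circuit of at most $N$ gates from $\mathcal G$, acting on copies of $P_g$ with at most $N$ gbits in total, finds $H(g)$ with error at most $1/N$. The circuit can be constructed in time polynomial in $N$.*

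*(b) Any randomised classical algorithm deciding $H$ makes*

$$N^{\Omega(\sqrt{\log N}/\log\log N)}$$

*queries to $g$. Any convex combination of basic measurements deciding $H$ needs that many copies of $P_g$.*

The three-box example of [3] cannot be reproduced exactly by wirings on one copy. The measurements of Theorem 1 cannot even be approximated with polynomially many copies, although they are built efficiently from two-box gates.

If the gate set may depend on the desired advantage, quantum computers fall behind too.

**Theorem 2.** *For every constant $\gamma$ there is a finite gate set such that, for infinitely many $N$, some property is decided by a circuit of at most $N$ gates, acting on copies of $P_g$ with at most $N$ gbits in total, but requires at least $N^\gamma$ quantum queries.*

## V. Proofs

Both proofs start from an equation that is hard to solve by querying. The equations resemble the search problem of Yamakawa and Zhandry [16], and we hide the answer at their solutions in the manner of cheat sheets [17].

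**Definition 2.** A *puzzle* consists of a finite set $V_0$ of positions, subsets $V_1,\dots,V_K$, a linear map $G:\{0,1\}^K\to\{0,1\}^k$, and a map $\sigma:\{0,1\}^{V_0}\to\{0,1\}^k$. Write $r^j$ for the restriction of $r\in\{0,1\}^{V_0}$ to $V_j$. An *instance* is a list of Boolean functions $f_0(r^0),\dots,f_K(r^K)$. A *solution* is a string $r$ with

$$\sigma(r)=G\big(f_1(r^1),\dots,f_K(r^K)\big).\tag{5}$$

The property $h$ is 0 if $f_0$ vanishes identically, and 1 if $f_0$ is the indicator function of the solutions.

**Definition 3.** An *exact core* for a puzzle is an allowed gate with a non-negative array, of the following kind. Its inputs are $K+1$ groups of gbits, group $j$ being indexed by $V_j$. Its outputs are $k$ gbits, with joint setting $z$. Let $a_j$ be the sum of the outcomes in group $j$. The array vanishes unless the input settings are $r^0,\dots,r^K$ for some $r$, the output outcomes sum to $a_0$, and

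$$\sigma(r)=z+G(a_1,\dots,a_K).\tag{6}$$

A *core with error $\epsilon$* is a mixture of allowed gates with weight at least $1-\epsilon$ on exact cores.

Applying an exact core to the states $P_{f_j}$, with $z=0$, shows that every instance has a solution. So $h$ is well defined whenever an exact core exists.

We now iterate, as in [9, 18]. Write an instance as one function of $\ell$ bits, which give $j$ and $r^j$ with zero padding. Its other values are ignored. For a function $g=g_D$ of $\ell D$ bits, put $g_d(y)=h(g_{d+1}(y,\cdot))$ for $y\in\{0,1\}^{\ell d}$. Let $H_D(g)=g_0$, provided that all these values are defined.

**Lemma 1.** *Given a core with error $\epsilon$, one can find $H_D(g)$ from $(K+1)^D$ copies of $P_g$ with error at most $(K+1)^D\epsilon$. The circuit uses at most $(K+1)^D$ cores, each accompanied by $O((K+k)\ell D)$ splittings and wirings.*

**Proof.** By a union bound, it suffices to treat exact cores. Say that a state *represents* a function if its outcomes always sum to the function's value. First give each copy of $P_g$ a dummy variable by splitting, and count it as part of $y$, so that $y$ is never empty.

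We turn $K+1$ states representing $g_{d+1}$ into one representing $g_d$. In the $j$th state, measure the gbits for the index and the padding with the appropriate fixed settings, and add their outcomes to that of another gbit. The result represents $f_j(y,r^j)$, the $j$th function of the instance $g_{d+1}(y,\cdot)$.

Apply the core to the gbits for the $r^j$. Split each of its $k$ outputs additively into one piece for each bit $y_l$. For each $l$, form a gbit by the following wiring:

1. On setting $y_l$, measure the gbit for $y_l$ in each of the $K+1$ states, obtaining $c_{0l},\dots,c_{Kl}$.
2. Use $G(c_{1l},\dots,c_{Kl})$ as the settings of the $l$th pieces.
3. Report the sum of their outcomes and $c_{0l}$.

In any possible history, $z=\sum_lG(c_{1l},\dots,c_{Kl})$ and $a_j+\sum_lc_{jl}=f_j(y,r^j)$. Since $G$ is linear, (6) becomes (5). Thus $r$ is a solution, and the reported bits sum to $f_0(y,r)=g_d(y)$. After $D$ rounds, measure the remaining gbit. $\square$

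### A. Proof of Theorem 1

#### 1. A puzzle and an ideal core

Fix $b$, an odd number $M$, and a number $m=O(b)$ to be chosen below. Consider a complete ternary tree. From the leaves upwards it has one *parity layer* followed by $m$ *majority layers*, and this pattern occurs $b$ times. Bits at the leaves give every node a value, the parity or majority of its children's values.

Take $2b$ groups of $M$ such trees. The positions are their leaves, of which there are $M\,2^{O(b^2)}$. Bit $\nu$ of $\sigma(r)$ is the majority of the root values in group $\nu$.

There are $K=3b$ subsets, arranged in triples. For $1\le i\le b$ and $t\in\{1,2,3\}$, the set $V_{it}$ contains the leaves descending from the $t$th child of a node in the $i$th parity layer. Each triple partitions the positions. The map $G$ sends $(a_{it})$ to the $k=2b$ bits $a_{i1}+a_{i2}$ and $a_{i2}+a_{i3}$.

We first build a core without limiting the size of boxes. Each node receives a box with a binary setting and an outcome $(\alpha_0,\dots,\alpha_b)$.

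- A leaf has $b+1$ input gbits, one from $f_0$ and one from each triple. Give them a common setting, and call their outcomes $\alpha_0,\dots,\alpha_b$.
- At a majority node, give the children a common setting and add their outcomes.
- At a node of the $i$th parity layer, apply (4) with the children's bits $\alpha_i$ as the distinguished bits. Add the other components, and set $\alpha_i=0$.

In the last case, the bit $\alpha_i$ of child $t$ is the sum of the outcomes of the gbits of $f_{it}$ below it. Summing the classical outputs over each parity layer of all the trees therefore gives $G(a)$.

At a root only $\alpha_0$ remains. Wire the $M$ roots of group $\nu$ into one gbit. On setting $z_\nu$, it gives them all the setting $z_\nu+G(a)_\nu$ and adds their outcomes.

In every possible history, the setting of each node equals its value. So this circuit is an exact core. It remains to replace its large boxes.

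#### 2. Storing many bits in small boxes

A *store* is a collection of boxes, called *cells*, whose settings are words. Each cell reports at most two words, which carry distinct *labels*. To *read* the store at $\kappa$, measure every cell with setting $\kappa$ and add the reported words label by label.

Two cells with the same labels can be wired into one without changing the reading, and we always do this. With $b+1$ labels, each label then occurs in at most $b+1$ cells.

**Lemma 2.** *Let $C_1,\dots,C_L$ be boxes with one word as setting and at most two as outcome. Consider a wiring that measures $C_1$ with its own setting $\kappa$, measures each later box with a prescribed outcome word of an earlier one, and reports the sums of prescribed disjoint sets of outcome words. Then $\mathrm{poly}(L)$ gates from $\mathcal G$ turn these boxes into a store whose reading is exactly this wiring.*

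**Proof.** Give every outcome word its own label. The box $C_1$ is already a store. Suppose that we have a store whose reading performs the first $l$ measurements, and that the setting of $C_{l+1}$ is the word labelled $\lambda$.

Split $C_{l+1}$ additively into one piece for each cell carrying $\lambda$. Wire each such cell to its piece, using the cell's $\lambda$-word as the piece's setting, and keep all the outcomes. When the store is read, the settings of the pieces sum to the required word, and their outcomes sum to the outcome of $C_{l+1}$.

The new boxes report up to four words. Spread each of them, padding with zero words if necessary and dropping the padding afterwards. During a reading every index is unanimous, so the sums are unchanged. We again have a store, with $O(L^2)$ cells.

At the end, relabel each word by the sum to which it belongs and drop the other words. Add any two words in a cell that now have the same label. $\square$

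#### 3. Implementing the trees

An *encoded box* consists of a head and a store with labels among $0,\dots,b$. The head has a binary setting and reports one word, the *key*. To *decode* the box, measure the head and read the store at the key. A leaf is easily encoded: its gbits form the store, and its head reports its own setting.

In intermediate stages the head reports several words. Every other box waits for a word, from the head or from an earlier box, to use as its setting. Decoding then means making these measurements in order and adding the labelled words. We use three facts.

1. Wiring a box into the head, with the head's word for which it was waiting as its setting, does not change the decoded box, provided that words still needed are kept.
2. Packing two of the head's words, with the locker waiting for the pointer, changes the decoded box only by an independent flip of its setting.
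3. A gate that merely passes words from its inputs' outcomes to its output's outcome commutes with measuring the boxes that wait for those words. Both orders give the same sum over histories.

These identities hold for all input states, including those entangled with other boxes.

*At a majority node,* wire the three heads to a common setting and keep their keys. Two packings reduce the keys to one pointer. Apply Lemma 2 to the lockers and the old cells, with the last locker as $C_1$. The pointer is the new key.

*At a node of the $i$th parity layer,* first bring $\alpha_i$ into each child's head. Wire in the cells carrying label $i$ one at a time, adding their $i$-words to a running sum. After each cell, pack its other word together with the previous pointer, using zero for anything missing. The head never holds more than four words. It ends with $\alpha_i$, its old key and one pointer.

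Apply (4) to the three heads. Five further packings reduce the remaining six words to one, and Lemma 2 again produces a store. This node uses at most $3(b+1)+5=3b+8$ packings.

*At a root,* wire in all the cells, keeping only the key and the running sum for label 0. Then drop the key. This gives a gbit.

By the three facts and induction up the tree, the resulting circuit acts exactly as the ideal one, with an independent flip of a setting inserted for each packing. It uses $\mathrm{poly}(b)$ gates from $\mathcal G$ per node.

#### 4. Correcting the noise

Fix which flips occur. The ideal circuit with these deterministic flips is still a circuit of allowed gates. Our circuit is a mixture of such circuits, with weights independent of the input state.

Let the *error* of a node be the sum of its value and its setting. It is zero at a leaf. At any other node it is the parity or majority of the children's errors, plus the flips made at that node. So in a possible history it depends only on the flips.

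Let $\delta$ be the expectation of $(-1)^{\text{error}}$ in one layer. Disjoint subtrees have independent errors. For the next layer,

$$\delta'\ge\theta^{3b+8}\delta^3\quad\text{(parity)},\qquad \delta'=\theta^2\,\frac{3\delta-\delta^3}{2}\quad\text{(majority)}.$$

The majority map is increasing on $[0,1]$. For $\delta\le1/2$ it multiplies $\delta$ by at least $\frac{11}{8}\theta^2>1.07$. Hence, if $\delta\ge1/2$ before a parity layer, some $m=O(b)$ majority layers restore $\delta\ge1/2$.

Each root therefore has an error with probability at most $1/4$. By Hoeffding's inequality, most roots in every group are correct, except with probability

$$\epsilon\le2b\,e^{-M/8}.\tag{7}$$

When they are, (6) holds. We have a core with error $\epsilon$, made of $M\,2^{O(b^2)}$ gates from $\mathcal G$.

The wirings in Lemma 1 also break into gates from $\mathcal G$. They can treat one triple at a time, remembering only $y_l$, three outcomes and a running sum.

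#### 5. The classical lower bound

Write $\mathrm R$ for randomised query complexity with error $1/3$.

**Lemma 3.** *For this puzzle, $\mathrm R(h)\ge2^{b/3}/(3b)$.*

**Proof.** Choose the $f_{it}$ uniformly at random, and fix the coins of an algorithm making $q$ queries. Its runs for the two permitted choices of $f_0$ coincide unless the run with $f_0=0$ queries $f_0$ at a solution. In that run, replace each query to $f_0(r)$ by queries to the $3b$ entries $f_{it}(r^{it})$. There are now at most $3bq$ queries.

Suppose that all entries of a solution $r$ are queried. Consider the first moment at which one of its triples is complete. The three queries in that triple determine $r$, and each of the other $b-1$ triples still has an unqueried entry.

Now fix any three query times, and condition on a transcript, up to the last of them, in which they determine some $r$ in this way. The unqueried entries are independent and uniform. Flipping any one entry changes the part of $G$ belonging to its triple. So $r$ is a solution with probability at most $2^{1-b}$.

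The two runs thus differ with probability at most $\binom{3bq}{3}2^{1-b}\le9b^3q^3\,2^{-b}$. Deciding $h$ requires this to be at least $1/3$. $\square$

Gavinsky, Lee, Santha and Sanyal [19] proved that

$$\mathrm R_{1/3}(F\circ h)=\Omega\big(\mathrm R_{4/9}(F)\sqrt{\mathrm R_{1/3}(h)}\big)$$

for every relation $F$ and partial Boolean function $h$. Here $F\circ h$ applies $h$ to disjoint blocks of bits, and the subscript is the error. For a partial Boolean $F$, amplification gives $\mathrm R_{4/9}(F)=\Omega(\mathrm R_{1/3}(F))$. Since $H_D=H_{D-1}\circ h$, Lemma 3 yields $\mathrm R(H_D)\ge2^{\Omega(bD)}$ for large $b$.

Take $D=\lceil b^2/\log_2b\rceil$ and $M=2b^3+1$. Then $(3b+1)^D=2^{O(b^2)}$. The circuit of Lemma 1 has at most $N=2^{Cb^2}$ gates and input gbits, for a fixed integer $C$, and its construction is explicit. By (7), its error is below $1/N$ for large $b$. On the other hand,

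$$\mathrm R(H_D)\ge2^{\Omega(b^3/\log b)}=N^{\Omega(\sqrt{\log N}/\log\log N)}.$$

The bound for basic measurements follows from Section II C. This proves Theorem 1.

The use of majorities to restore a noisy signal goes back to von Neumann [20].

### B. Proof of Theorem 2

Here the core may be a single large gate, but the puzzle must resist quantum queries.

#### 1. The puzzle

Let $k\ge3$ and $K=600(k+1)$. By Hoeffding's inequality and a union bound, there are $v_1,\dots,v_K\in\{0,1\}^k$ with $|\sum_j(-1)^{s\cdot v_j}|\le K/20$ for every $s\ne0$. Fourier expansion then gives the following fact.

$(\ast)$ For $d$ linearly independent vectors, each pattern of inner products with $v_j$ occurs for a fraction of the indices $j$ within $1/20$ of $2^{-d}$.

The positions are the non-zero $u\in\{0,1\}^k$. Choose vectors $\sigma_u$ with $u\cdot\sigma_u=1$, and set

$$V_j=\{u:u\cdot v_j=0\},\qquad G(a)=\sum_ja_jv_j,\qquad\sigma(r)=\sum_ur_u\sigma_u.$$

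Define a core by giving weight $2^{k-|V_0|}$ to each $r$ satisfying (6), with output outcomes uniform subject to summing to $a_0$. To see that it is allowed, sum over one output outcome. The others become uniform, and the remaining weight is

$$2^{-|V_0|}\sum_s(-1)^{s\cdot(\sigma(r)+z+G(a))}.$$

The term $s\neq0$ involves outcomes only from groups with $s\cdot v_j=1$. By no-signalling, the settings of the other groups are irrelevant. None of the relevant groups contains position $s$, and flipping $r_s$ reverses the sign. So this term cancels in the sum over $r$. The term $s=0$ is normalised and independent of $z$, as required.

#### 2. The quantum lower bound

**Lemma 4.** *For uniformly random $f_1,\dots,f_K$, a quantum algorithm making $q\ge2$ queries finds a solution with probability at most $2^{-k+O(\log^2q)}$.*

**Proof.** We use Zhandry's method of recording queries [21]. An *entry* is a pair $(j,r^j)$. Hold the functions in uniform superposition, and use the Fourier basis $|B\rangle$, where $B$ is a set of entries. Initially $B$ is empty. A phase query at an entry toggles its membership of $B$, so always $|B|\le q$.

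For a string $r$, let $E_s=\{(j,r^j):s\cdot v_j=1\}$. The sets $B\triangle E_s$ form an *orbit* of size $2^k$. The projector onto instances solved by $r$ is

$$\Pi_r|B\rangle=2^{-k}\sum_s(-1)^{s\cdot\sigma(r)}|B\triangle E_s\rangle.$$

It commutes with queries. On each orbit it projects onto one vector, with components $\pm2^{-k/2}$. Hence, if $\psi$ is supported on at most $w$ members of each orbit,

$$\|\Pi_r\psi\|^2\le w\,2^{-k}\|\psi\|^2.\tag{8}$$

Say that two entries *clash* if they disagree at a common position. Put $p=\lceil10\ln(q+1)\rceil$. A set $B$ with $|B|\le q$ *identifies* $r$ if both of the following hold:

- For some $A\subseteq B$ with $|A|\le p$, the entries of $r$ in $B$ are precisely the members of $B$ that clash with nothing in $A$.
- These entries cover all but at most three positions.

Each $B$ identifies at most $L=8(q+1)^p$ strings, and the empty set identifies none.

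We claim that in each orbit, at most $2q+1$ members of size at most $q$ fail to identify $r$. All members contain the same *foreign* entries, meaning those not belonging to $r$. We may assume that there are at most $q$ of them. For each, choose a position $u$ at which it disagrees with $r$. Let $S_s=\{j:(j,r^j)\in B\triangle E_s\}$.

Exclude $s$ if, for a chosen $u$, fewer than $K/10$ indices $j\in S_s$ have $u\in V_j$. If both $s$ and $s'$ are excluded by $u$, then fewer than $K/5$ indices have $(s+s')\cdot v_j=1$ and $u\cdot v_j=0$. By $(\ast)$, $s+s'\in\{0,u\}$. So at most $2q$ values are excluded. Also exclude $s$ if $|S_s|<K/5$. By $(\ast)$, this removes at most one more value.

For any remaining $s$, choose $p$ random indices from $S_s$, and let $A$ be the corresponding entries of $r$. Some foreign entry escapes a clash with probability at most $q(9/10)^p<1$. So a suitable $A$ exists. Three independent uncovered positions would force $|S_s|\le(\frac18+\frac1{20})K<K/5$. The uncovered positions thus span at most two dimensions, and number at most three. This proves the claim.

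Let $\Gamma_r$ project onto the sets identifying $r$. Put $\eta=(2q+1)2^{-k}$ and

$$W(\psi)=\Big(\sum_r\|\Pi_r\Gamma_r\psi\|^2\Big)^{1/2}.$$

Initially $W=0$, and the algorithm's own unitaries do not change it. A query replaces $\Gamma_r$ in this expression by its conjugate $\Gamma'_r$. Before the query, $|B|\le q-1$. For each queried entry, the claim shows that $\Gamma'_r$ and $\Gamma_r$ differ on at most $2(2q+1)$ such sets per orbit. By (8),

$$\sum_r\|\Pi_r(\Gamma'_r-\Gamma_r)\psi\|^2\le2\eta\sum_r\big(\|\Gamma'_r\psi\|^2+\|\Gamma_r\psi\|^2\big)\le4\eta L.$$

By the triangle inequality, the final value of $W$ is at most $2q\sqrt{\eta L}$.

Let $\psi_r$ be the component of the final state with output $r$. Split it using $\Gamma_r$ and $1-\Gamma_r$, and apply (8) to the second part. The success probability is

$$\sum_r\|\Pi_r\psi_r\|^2\le(W+\sqrt\eta)^2\le9q^2\eta L=2^{-k+O(\log^2q)}.\qquad\square$$

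Suppose that a quantum algorithm decides $h$ with $q$ queries. By the hybrid argument [22], measuring a random query in its run with $f_0=0$ yields a solution with probability $\Omega(1/q^2)$. Its quantum query complexity therefore satisfies $\mathrm Q(h)\ge2^{\Omega(\sqrt k)}$.

For partial Boolean functions, the general adversary bound obeys $\mathrm{Adv}^\pm(F\circ h)\ge\mathrm{Adv}^\pm(F)\,\mathrm{Adv}^\pm(h)$ [23, 24], and $\mathrm Q=\Theta(\mathrm{Adv}^\pm)$ [25]. Fix $k$ so large that $\mathrm{Adv}^\pm(h)>(K+2)^{\gamma}$.

Add this core, and the wiring of Lemma 1, to $\mathcal G$. For large $D$, the property $H_D$ is decided with at most $N=(K+2)^D$ gates and gbits, whereas $\mathrm Q(H_D)\ge N^\gamma$. This proves Theorem 2.

## VI. Consequences for information processing

An oracle $O$ is a Boolean function on all finite strings. A box computer uses it by preparing $P_g$, at cost $n$, where $g$ is the restriction of $O$ to length $n$. This plays the role of a query in superposition. It differs from the oracles of [5], which accept only classical inputs.

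**Theorem 3.** *There are an oracle $O$ and a language outside $\mathrm{BPP}^O$ that is decided by uniform polynomial-size circuits over $\mathcal G$ with access to $O$.*

**Proof.** For each large $b$, the proof of Theorem 1 gives a size $N_b$ and a property of functions of $n_b\le N_b$ bits. The lengths $n_b$ are increasing, and the zero function is always in the domain. Put $1^{N_b}$ in the language exactly when this property has value 1 on the restriction of $O$ to length $n_b$. The circuits decide the language provided that every such restriction lies in its domain.

Enumerate the probabilistic polynomial-time oracle machines. For each in turn, choose $b$ so large that $n_b$ exceeds all lengths fixed so far, and the machine's running time on $1^{N_b}$ is below the bound of Theorem 1. Set $O$ to zero on all other unfixed lengths that the machine can reach. By Theorem 1, some function in the domain makes the machine err with probability greater than $1/3$. Use it at length $n_b$. Set $O$ to zero wherever it is never fixed. $\square$

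The advantage does not extend to every problem. Grover's search algorithm [26], for example, has no counterpart.

**Theorem 4.** *Any measurement that distinguishes the zero function on $n$ bits from every function with a single 1, with error at most $1/3$, needs at least $2^n/3$ copies of $P_g$.*

**Proof.** Every effect in box world has a non-negative array [1, 3]. For a measurement on $q$ copies, multiplying these arrays entrywise by the state gives a probability distribution on results, outcomes and settings. If the single 1 is at $y$, the two distributions agree wherever none of the $q$ setting strings equals $y$. Their total variation distance is therefore at most the probability, for the zero function, that $y$ occurs among these strings. For some $y$ this is at most $q/2^n$. $\square$

## VII. Conclusions

Measurements on one or two boxes are as simple as they could be, but this simplicity does not survive composition. One finite set of two-box gates gives a superpolynomial advantage over wirings and over classical computers. Relative to an oracle, this answers the question of Short and Barrett about classical computation. The comparison with quantum computation goes both ways: box computers lose at unstructured search, but suitable gates win by any polynomial on other problems.

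Our separations all use oracles. Removing the oracle from Theorem 3 would separate BPP from PP, by the upper bound of [5]. Two other questions remain open. Can a fixed gate set give an exponential advantage in circuit size? And can a fixed gate set give a superpolynomial advantage over quantum computers? Theorem 2 does not settle the latter, because its gates grow with the exponent.
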